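\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ba}{\mathbf{A}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\dcc}{\mathbb{C}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\oc}[1]{\langle #1\rangle}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\eps}{\varepsilon}

\title{Computads, Forests and Multitopic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harnik, Makkai and Zawadowski proved that the category of \emph{many-to-one
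computads} is equivalent to the category of \emph{multitopic sets}. We give a
short, self-contained proof. The essential point is that each cell of a
many-to-one computad is the value of exactly one \emph{forest} of generators.
We obtain this by letting the cells \emph{act} on forests, as a free group acts
on reduced words. No equational calculus is used, and the forests need not be
made into an $\omega$-category.
\end{abstract}

\section*{Introduction and preliminaries}

There are two familiar ways of proving that the elements of a free structure
have unique normal forms. One can turn the normal forms into a structure of the
kind under study and check the axioms, or one can let the free structure
\emph{act} on the normal forms. For free groups, the first way calls for a
tiresome proof that the product of reduced words is associative. In the second,
due to van der Waerden~\cite{vdW}, each generator permutes the reduced words,
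and the reduced form of an element is found by applying it to the empty word.
Associativity costs nothing, since one is composing functions. We apply the
second method to higher categories.

A \emph{computad}~\cite{S} is an $\omega$-category built by freely adjoining
generators, dimension by dimension. The generators are called \emph{indets}, and
the computad is \emph{many-to-one} if the codomain of every indet of positive
dimension is an indet. A \emph{multitopic set}~\cite{HMP} is a tower of free
multicategories in which the generating arrows of each level are the objects of
the next. The main result of Harnik, Makkai and
Zawadowski~\cite[Theorem~8.3]{HMZ} is that the cells of a many-to-one computad
$\bx$ whose codomains are indets form a multitopic set $S_\bx$, and that
\[ S_-: m/1Comp \longrightarrow mltSet \]
is an equivalence of categories. This is Theorem~\ref{T:equiv} below.

The proof in~\cite{HMZ} follows the first method. It sets up two equational
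calculi, defines the categorical compositions on multicategorical terms, shows
that they respect provable equality, verifies the axioms of an
$(n+1)$-category, and proves that this category is free. Other descriptions of
many-to-one computads have been given, each resting on a combinatorial theory of
its own: the dendrotopic sets of Palm~\cite{P}, the ordered face structures of
Zawadowski~\cite{Z}, and the opetopic sets, defined through polynomial monads,
of Ho Thanh~\cite{HT}. To pass from these to multitopic sets one needs
either~\cite{HMZ} or a further comparison (for opetopes, cf.~\cite{C}).
Henry~\cite{H} proved directly that many-to-one computads form a presheaf
category, without identifying it.

Our proof is an induction on dimension that carries a single hypothesis, called
\emph{rigidity}, which makes the occurrences of indets in a cell well defined
(sections~\ref{S:free} and~\ref{S:occ}). Granted rigidity in dimension $n$, the
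$(n+1)$-cells act on forests, and two short inductions show that cells and
forests are the same thing. Rigidity in dimension $n+1$ is then evident, since
occurrences are just nodes. This is section~\ref{S:forests}, the heart of the
paper. Sections~\ref{S:mult} and~\ref{S:comp} supply the definitions and the
functor $S_-$, and section~\ref{S:equiv} deduces the equivalence. We take for
granted only that free extensions exist and that free multicategories consist of
trees.

Several ingredients are borrowed. Placed composition, the device of renaming
occurrences apart, the dimensionwise deduction of the equivalence and, in a
different language, the normal form itself come from~\cite{HMZ}. Counting
functions appear in~\cite{M,Me}. Rigidity is a form of familial
representability~\cite{CJ}, expressed by generic elements as in~\cite{W}, and is
close to the absence of automorphisms of polyplexes in~\cite{H}.
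Property~\eqref{E:split} is a discrete Conduch\'e condition (cf.~\cite{G}). Our
forests generalize the arrows of the free strict monoidal category on a
multicategory~\cite{L}, and van der Waerden's method has been used for coherence
in monoidal categories~\cite{BD}. What we believe to be new is the action of
section~\ref{S:forests}, and the proof of rigidity that comes with it.

\medskip

All higher categories are small and strict. We write $X_n$ for the set of
$n$-cells of $\bx$, and $\bx_n$ for the $n$-category formed by its cells of
dimension $\leqslant n$. Domain and codomain are $d$ and $c$. The composite
$u\bullet_k v$ is defined when the $k$-dimensional domain of $u$ is the
$k$-dimensional codomain of $v$. Cells are \emph{parallel} if they have the same
domain and the same codomain, or if both have dimension $0$.

\section{Free extensions}\label{S:free}

Fix an $(n-1)$-category $\ba$. An \emph{extension} of $\ba$ is an $n$-category
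$\by$ with $\by_{n-1}=\ba$, and a \emph{morphism of extensions} is a functor
that is the identity on $\ba$. A \emph{pre-extension} is a set $I$ with
functions $d,c:I\to A_{n-1}$ such that $dx$ and $cx$ are always parallel. A
\emph{map} of pre-extensions is a function preserving $d$ and $c$.

The \emph{free extension} $\ba[I]$ has the elements of $I$, its \emph{indets},
among its $n$-cells. A functor from $\ba[I]$ to an $n$-category is freely
determined by a functor $F$ on $\ba$ and an $n$-cell $Fdx\to Fcx$ for each
$x\in I$. One obtains $\ba[I]$ as the pushout attaching one $n$-cell to $\ba$
for each $x$; the lower cells are unchanged because truncation has a right
adjoint (cf.~\cite{ABG}). By the universal property, every $n$-cell is a
composite of indets and identities, so we may argue \emph{by induction on
cells}.

\medskip\noindent\textbf{A convention.} We allow $n=0$, with $\ba$ void.
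Extensions and pre-extensions are then sets, $\ba[I]=I$, and all clauses about
identities and composites of $n$-cells are vacuous.

\medskip

A map $\pi:K\to I$ induces a morphism $\ba[K]\to\ba[I]$, also written $\pi$.
More generally, let $(y_r)_{r\in K}$ be $n$-cells of an extension $\by$, with
$y_r$ parallel to $r$. For an $n$-cell $z$ of $\ba[K]$, we write $z(y_r)$ for
its image under the morphism $\ba[K]\to\by$ that sends each $r$ to $y_r$.

Call a function $\mu$ from the $n$-cells of an extension to a commutative monoid
\emph{additive} if $\mu(1_a)=0$ and $\mu(u\bullet_kv)=\mu u+\mu v$. There is an
additive function $\#$ from the $n$-cells of $\ba[K]$ to the free commutative
monoid on $K$, with $\#r=r$. To see this, map $\ba[K]$ to the extension whose
$n$-cells $a\to b$, for each parallel pair $a,b$, are the elements of that
monoid, with addition as every composition. Let $\#_rz$ be the coefficient of
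$r$ in $\#z$. By induction on $z$, every additive $\mu$ satisfies
\begin{equation}\label{E:count}
\mu\bigl(z(y_r)\bigr)=\sum_{r\in K}\#_rz\cdot\mu(y_r).
\end{equation}

\begin{definition}
An $n$-cell $z$ of $\ba[K]$ is \emph{linear} if $\#_rz=1$ for all $r\in K$. A
\emph{linearization} of an $n$-cell $w$ of $\ba[I]$ is a triple $(K,\lambda,z)$
with $\lambda:K\to I$ a map, $z$ a linear cell of $\ba[K]$ and $\lambda z=w$.
\end{definition}

Every cell has a linearization. Take a singleton $K$ for an indet,
$K=\emptyset$ for an identity, and the disjoint union of the two sets $K$ for a
composite.

\begin{definition}
$\ba[I]$ is \emph{rigid} if the following holds for every linearization
$(K,\lambda,z)$ of an $n$-cell $w$ and every map $\pi:I'\to I$. Each $n$-cell
$w'$ of $\ba[I']$ with $\pi w'=w$ equals $mz$ for a unique map $m:K\to I'$ such
that $\pi m=\lambda$.
\end{definition}

Every $0$-category is rigid, as $K$ is then the singleton $\{z\}$.

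\section{Indet occurrences}\label{S:occ}

In this section $\bb=\ba[I]$ is rigid. Given two linearizations $(K,\lambda,z)$
and $(K',\lambda',z')$ of $w$, rigidity with $\pi=\lambda'$ yields a unique map
$K\to K'$ over $I$ carrying $z$ to $z'$. By symmetry and uniqueness, it is a
bijection. We may therefore speak of \emph{the} linearization
$(|w|,\oc w,\tilde w)$: we choose one, and identify every other with it by this
bijection. The elements $r\in|w|$ are the \emph{occurrences} in $w$, and
$\oc wr\in I$ is the \emph{label} of $r$.

If $(y_r)_{r\in|w|}$ are $n$-cells of any extension of $\ba$, each parallel to
the label of its index, we define the \emph{substitution}
\[ w[y_r]=\tilde w(y_r). \]

\begin{lemma}\label{L:subst}
\begin{enumerate}
\item[\textup{(a)}] $w[\oc wr]=w$, and $x[y]=y$ for $x\in I$. If $G$ is a
morphism of extensions, then $G(w[y_r])=w[Gy_r]$.
\item[\textup{(b)}] $|1_a|=\emptyset$ and $|w\bullet_kw'|=|w|\sqcup|w'|$, with
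$(w\bullet_kw')[y_r,y'_q]=w[y_r]\bullet_kw'[y'_q]$.
\item[\textup{(c)}] If the $v_r$ are cells of $\bb$, then
$|w[v_r]|=\coprod_r|v_r|$, with $(w[v_r])[y_{rq}]=w[v_r[y_{rq}]]$. These
identifications of occurrences are associative and unital.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. By~\eqref{E:count}, the cell $\tilde w\bullet_k\tilde w'$
of $\ba[\,|w|\sqcup|w'|\,]$ and the cell $\tilde w(\tilde v_r)$ of
$\ba[\coprod_r|v_r|]$ are linear. So they are linearizations of $w\bullet_kw'$
and $w[v_r]$, which gives the identifications and the formulas in (b) and (c).
If the $y_{rq}$ lie in $\bb$, both ways of identifying $|w[v_r[y_{rq}]]|$ with
$\coprod_{r,q}|y_{rq}|$ come from the one linear cell
$\tilde w(\tilde v_r(\tilde y_{rq}))$. The unit laws come in the same way from
$\tilde w(r)=\tilde w$ and $\tilde x(\tilde v)=\tilde v$.
\end{proof}

\begin{lemma}\label{L:nat}
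Let $F:\ba[I]\to\ba'[I']$ be a functor between rigid $n$-categories, with
$FI\subseteq I'$. It induces bijections $|w|\to|Fw|$, compatible with labels and
with the identifications of~\ref{L:subst}\textup{(c)}. Moreover,
$G(w[y_r])=(Fw)[Gy_r]$ for every functor $G$, from an extension of $\ba$ to an
extension of $\ba'$, that agrees with $F$ on $\ba$.
\end{lemma}

\begin{proof}
A pre-extension $K$ that maps to $I$ becomes, through $F$, a pre-extension of
$\ba'$. Let $F_K:\ba[K]\to\ba'[K]$ be $F$ on $\ba$ and the identity on $K$. It
preserves $\#$, so $F_{|w|}\tilde w$ is a linearization of $Fw$. This gives the
bijection. The two sides of the formula are the images of $\tilde w$ under two
functors that agree on $\ba$ and on $|w|$, so they are equal. Taking $G=F_K$
with $K=\coprod_r|v_r|$, we see that $F_K$ carries $\tilde w(\tilde v_r)$ to
$\widetilde{Fw}(\widetilde{Fv_r})$. This is the compatibility
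with~\ref{L:subst}(c).
\end{proof}

We also need to substitute cells of the next dimension. Let $\bx$ be an
extension of $\bb$. Forgetting $\bullet_n$, we can view the $(n+1)$-cells $u$ of
$\bx$ as the $n$-cells $ddu\to ccu$ of an extension $\bx^\flat$ of $\ba$, with
the given compositions $\bullet_k$, $k<n$. Thus $w[u_r]$ makes sense for
$(n+1)$-cells $u_r$.

\begin{lemma}\label{L:higher}
We have $d(w[u_r])=w[du_r]$, $c(w[u_r])=w[cu_r]$ and $w[1_{v_r}]=1_{w[v_r]}$.
If $du_r=cu'_r$ for all $r$, then $w[u_r\bullet_nu'_r]=w[u_r]\bullet_nw[u'_r]$.
\end{lemma}

\begin{proof}
The first three follow from~\ref{L:subst}(a), since $d,c:\bx^\flat\to\bb$ and
$1_{(-)}:\bb\to\bx^\flat$ are morphisms of extensions. The last follows from the
exchange law, by induction on $w$ using~\ref{L:subst}(b).
\end{proof}

\section{Multicategories and placed composition}\label{S:mult}

We recall the multicategories of~\cite{HMP,HMZ}. Only those with a simple object
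system enter the definition of multitopic sets.

\begin{definition}
A \emph{multicategory} has objects and arrows. An arrow $u$ has a \emph{target}
object $\tau u$ and a finite set $\inp(u)$ of \emph{inputs}, each labelled by an
object. For each object $x$ there is an identity arrow $1_x$, with target $x$
and a single input, labelled $x$. Given arrows $(v_r)_{r\in\inp(u)}$ such that
$\tau v_r$ is the label of $r$, there is a composite $u\odot(v_r)$ with target
$\tau u$, together with a specified label-preserving bijection between its
inputs and $\coprod_r\inp(v_r)$. The associative and unit laws hold, both for
arrows and for the specified bijections.

A \emph{morphism} $\chi$ consists of functions on objects and on arrows, and of
bijections $\theta_u:\inp(u)\to\inp(\chi u)$, preserving all this structure.
\end{definition}

We write $u\odot_rv$ for the composite with $v$ at $r$ and identities elsewhere.
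These operations are the primitive ones in~\cite{HMZ}. As usual, the two
presentations are interchangeable, since $u\odot(v_r)$ is obtained by inserting
the $v_r$ one at a time, in any order.

Fix a set of objects, and a set $J$ of symbols, each having a target and a
finite labelled set of inputs. The \emph{trees} over $J$ are defined
inductively.
\begin{enumerate}
\item For each object $x$ there is a tree $\eps_x$ with target $x$. It has no
nodes, and one leaf, labelled $x$.
\item If $f\in J$ and $(t_r)_{r\in\inp(f)}$ are trees such that $\tau t_r$ is
the label of $r$, then $f(t_r)$ is a tree with target $\tau f$. Its leaves are
those of the $t_r$. Its nodes are those of the $t_r$ and a \emph{root},
labelled $f$.
\end{enumerate}
We identify $f$ with the one-node tree that it labels. With leaves as inputs and
grafting as composition, the trees form the \emph{free multicategory} on $J$
(cf.~\cite[Part~2]{HMP}). That is, a morphism $\chi$ out of it is freely
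determined by its values on objects and on the $f\in J$, together with the
bijections $\theta_f$, subject only to the preservation of targets and labels.
It is given by $\chi(f(t_r))=\chi f\odot(\chi t_r)$. Any multicategory is called
\emph{free} on a set $J$ of its arrows, its \emph{indets}, if the canonical
morphism into it from the trees over $J$ is bijective on arrows. We then regard
its arrows as trees.

In a free multicategory, suppose that for each node $p$ of $t$ we have an arrow
$s_p$ with the same target and the same labelled set of inputs as the label of
$p$. The \emph{replacement} $t\{s_p\}$ is defined by
\begin{equation}\label{E:repl}
\eps_x\{\,\}=\eps_x,\qquad
f(t_r)\{s_p\}=s_{\mathrm{root}}\odot\bigl(t_r\{s_p\}\bigr).
\end{equation}
Its set of nodes is the disjoint union of those of the $s_p$. We write
$t\boxdot_ps$ when the node $p$ is replaced by $s$ and every other node by its
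own label.

A morphism $\chi$ of free multicategories that sends indets to indets merely
relabels trees, so it induces a bijection from the nodes of $t$ to those of
$\chi t$. Let $f$ be the label of $p$. Induction on $t$ in~\eqref{E:repl} gives
\begin{equation}\label{E:relabel}
\chi(t\boxdot_ps)=\chi t\boxdot_{\chi p}\chi s
\qquad\text{provided that }\theta_s=\theta_f,
\end{equation}
and this equality respects the above description of nodes.

\medskip

We come to the example that matters. Let $\bb=\ba[I]$ be a rigid $n$-category
and $\bx$ an extension of $\bb$. An $(n+1)$-cell $u$ is \emph{many-to-one} if
$cu\in I$. Given such a $u$, and cells $(v_r)_{r\in|du|}$ with
$cv_r=\oc{du}r$, define the \emph{placed composite}
\[ u\circ(v_r)=u\bullet_n(du)[v_r]. \]
By~\ref{L:higher} it exists, and has codomain $cu$ and domain $(du)[dv_r]$.

\begin{proposition}\label{P:CX}
The many-to-one $(n+1)$-cells of $\bx$ are the arrows of a multicategory
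$\dcc_\bx$, with objects $I$, $\tau u=cu$, $\inp(u)=|du|$, composition $\circ$
and the bijections of~\ref{L:subst}\textup{(c)}. If $\bx'$ extends a rigid
$\ba'[I']$, a functor $F:\bx\to\bx'$ with $FI\subseteq I'$ induces a morphism
$\dcc_\bx\to\dcc_{\bx'}$, whose $\theta_u$ is the bijection $|du|\to|Fdu|$
of~\ref{L:nat}.
\end{proposition}

\begin{proof}
The identity cells $1_x$ are units, by~\ref{L:subst}(a) and~\ref{L:higher}.
By~\ref{L:subst}(c) and~\ref{L:higher},
\begin{align*}
(u\circ(v_r))\circ(y_{rq})
&=u\bullet_n(du)[v_r]\bullet_n(du)\bigl[(dv_r)[y_{rq}]\bigr]\\
&=u\bullet_n(du)\bigl[v_r\bullet_n(dv_r)[y_{rq}]\bigr]
=u\circ(v_r\circ(y_{rq})).
\end{align*}
The laws for the specified bijections are in~\ref{L:subst}(c). For the last
statement, use~\ref{L:nat}, taking for $G$ the functor
$\bx^\flat\to(\bx')^\flat$ given by $F$.
\end{proof}

\begin{remark}
This is the multicategory $\dcc_\bx$ of~\cite{HMZ}. There, an occurrence is a
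place in a term denoting $w$, and occurrences are tracked along proofs of
equations. Renaming the places apart turns a term into a linearization, and a
proof into an isomorphism of linearizations, which must be ours by rigidity.
Rules~\ref{L:subst}(a),(b) then show that substitution at a single occurrence is
the operation of~\cite[Theorem~3.4]{HMZ}. Hence $\circ_r$ is the placed
composition of that paper.
\end{remark}

\section{Cells and forests}\label{S:forests}

In this section we make the following

\medskip\noindent\textbf{Assumption.} $\bb=\ba[I]$ is a rigid $n$-category, $J$
is a pre-extension of $\bb$ with $cf\in I$ for all $f\in J$, and $\bx=\bb[J]$.

\medskip

The elements of $J$ are arrows of $\dcc_\bx$. Let $T$ be the set of trees over
$J$. The canonical morphism into $\dcc_\bx$ gives each tree a \emph{value}:
\[ \val{\eps_x}=1_x,\qquad \val{f(t_r)}=f\bullet_n(df)\bigl[\val{t_r}\bigr]. \]

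Make $T$ into a pre-extension of $\ba$ by declaring each tree parallel to its
target. A \emph{forest} is an $n$-cell of $\ba[T]$. The three functions
$t\mapsto\tau t$, $x\mapsto\eps_x$ and $t\mapsto\val t$ extend to morphisms of
extensions of $\ba$,
\[ \tau:\ba[T]\to\bb,\qquad \eps:\bb\to\ba[T],\qquad
\val{-}:\ba[T]\to\bx^\flat. \]
We have $\tau\eps_w=w$, $\val{\eps_w}=1_w$ and $c\val e=\tau e$, since these
hold on generators.

Let $T(w)$ be the set of forests $e$ with $\tau e=w$. By rigidity, applied to
$\tau:T\to I$, each of them is $w[t_r]$ for a \emph{unique} family of trees with
$\tau t_r=\oc wr$. So a forest is an $n$-cell with a tree planted at each
occurrence, and its \emph{nodes} are those of these trees. In particular, for
$x\in I$ the set $T(x)$ consists of the trees with target $x$.
By~\ref{L:subst}(b),
\begin{equation}\label{E:split}
T(1_a)=\{1_a\},\qquad\text{and}\qquad
\bullet_k:T(w)\times T(w')\to T(w\bullet_kw')\ \text{ is a bijection.}
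\end{equation}

\begin{theorem}\label{T:forests}
\begin{enumerate}
\item Every $(n+1)$-cell of $\bx$ is the value of exactly one forest. In
particular, $\dcc_\bx$ is free on $J$.
\item $\bx$ is rigid. The occurrences in $\val e$ are the nodes of $e$, and its
linearization is the value of the forest $e$ with every node labelled by itself.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof of part 1.} We define an extension $\be$ of $\bb$. For
parallel $n$-cells $v,w$, the $(n+1)$-cells $v\to w$ of $\be$ are all the
functions $T(v)\to T(w)$. The identities are the identity functions, $\bullet_n$
is composition of functions, and for $k<n$ we put
\[ (\alpha\bullet_k\beta)(e\bullet_ke')=\alpha e\bullet_k\beta e'. \]
This defines a function, by~\eqref{E:split}.

The axioms of an $(n+1)$-category hold in $\be$. Indeed, under~\eqref{E:split}
the operation $\bullet_k$ is the cartesian product of functions, so it preserves
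identity functions and satisfies the exchange law with $\bullet_n$. The
associative, unit and exchange laws for the $\bullet_k$ with $k<n$ follow by
evaluating both sides at a composite of forests and using the same law in
$\ba[T]$; for the unit law, recall that $T(1_a)=\{1_a\}$.

Each $f\in J$ gives a function $T(df)\to T(cf)$, namely
$(df)[t_r]\mapsto f(t_r)$. Since $\bx$ is free, this assignment extends to a
morphism $\bx\to\be$ of extensions of $\bb$. Thus every $(n+1)$-cell $u$ of
$\bx$ \emph{acts}, sending $e\in T(du)$ to a forest $u\cdot e\in T(cu)$. Let it
act on the forest without nodes:
\[ Nu=u\cdot\eps_{du}. \]
The next two claims show that $N$ is inverse to $\val{-}$.

\begin{claim}
$\val{u\cdot e}=u\bullet_n\val e$ for all $e\in T(du)$. Hence $\val{Nu}=u$.
\end{claim}

\begin{proof}
By induction on $u$. For an indet, this is the definition of the value of a
tree. For an identity it is trivial, and for a $\bullet_n$-composite it follows
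from associativity. For $u\bullet_ku'$ with $k<n$, write the forest as
$e\bullet_ke'$ by~\eqref{E:split}. Then the induction hypothesis and the
exchange law give
\begin{align*}
\val{(u\bullet_ku')\cdot(e\bullet_ke')}
&=\val{u\cdot e}\bullet_k\val{u'\cdot e'}
=(u\bullet_n\val e)\bullet_k(u'\bullet_n\val{e'})\\
&=(u\bullet_ku')\bullet_n\val{e\bullet_ke'}.\qedhere
\end{align*}
\end{proof}

\begin{claim}
$N\val e=e$ for every forest $e$.
\end{claim}

\begin{proof}
From the definition of $\be$, and because $\eps$ is a morphism,
\[ N1_w=\eps_w,\qquad N(u\bullet_nu')=u\cdot Nu',\qquad
N(u\bullet_ku')=Nu\bullet_kNu'\quad(k<n). \]
In particular, $N:\bx^\flat\to\ba[T]$ is a morphism of extensions of $\ba$. So
it suffices to treat the generators of $\ba[T]$, and we use induction on trees.
We have $N\val{\eps_x}=\eps_x$ and, by~\ref{L:subst}(a),
\[ N\val{f(t_r)}=f\cdot N\bigl((df)[\val{t_r}]\bigr)
=f\cdot(df)[N\val{t_r}]=f\cdot(df)[t_r]=f(t_r).\qedhere \]
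\end{proof}

Since $c\val e=\tau e$, the bijection $\val{-}$ matches the trees with the
many-to-one cells. So $\dcc_\bx$ is free on $J$. \qed

\medskip\noindent\emph{Proof of part 2.} Any pre-extension $J'$ of $\bb$ with a
map $\pi:J'\to J$ satisfies the assumption of this section, so by part~1 we may
identify the $(n+1)$-cells of $\bb[J']$ with forests too. The functor $\pi$
commutes with substitution and with $\circ$. Hence it acts on a forest $w[t_r]$
by keeping $w$ and relabelling the nodes. Also, \eqref{E:count} applied to the
additive function $\#$ on $\bx^\flat$ gives $\#(w[u_r])=\sum_r\#u_r$. By
induction on trees, $\#\val e$ is therefore the sum of the labels of the nodes
of $e$. So a cell of $\bb[K]$, for $K$ mapping to $J$, is linear exactly when
every element of $K$ labels just one node. This proves that labelling each node
by itself gives a linearization.

Now let $(K,\lambda,z)$ be any linearization of $u$, and let $\pi u'=u$. The
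forests $z$ and $u'$ both become $u$ on relabelling, so they differ from $u$
only in the labels of their nodes. The equation $mz=u'$ says that $m$ sends the
label of each node in $z$ to its label in $u'$. As $z$ is linear, exactly one
function $m:K\to J'$ does so. It satisfies $\pi m=\lambda$, and hence preserves
$d$ and $c$. \qed

\section{Computads and multitopic sets}\label{S:comp}

\begin{definition}
A \emph{many-to-one computad} is an $\omega$-category $\bx$ with sets
$C_n\subseteq X_n$ of \emph{indets} such that $C_0=X_0$,
$\bx_{n+1}=\bx_n[C_{n+1}]$ and $c\,C_{n+1}\subseteq C_n$. The arrows of the
category $m/1Comp$ are the \emph{computad functors}, that is, the
$\omega$-functors sending indets to indets.
\end{definition}

Induction on $n$ in Theorem~\ref{T:forests} gives at once:

\begin{corollary}\label{C:free}
If $\bx$ is a many-to-one computad, then every $\bx_n$ is rigid and
$\dcc_{\bx_{n+1}}$ is free on $C_{n+1}$.
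\end{corollary}

\begin{remark}
It makes no difference whether the indets are given as data or, as
in~\cite{HMZ}, only assumed to exist. Suppose that $\bb[J]=\bb[J']$, with both
$J$ and $J'$ as in section~\ref{S:forests}. By~\eqref{E:count}, each of the two
functions $\#$ is the other followed by a homomorphism, and these homomorphisms
are mutually inverse. An isomorphism of free commutative monoids matches the
generators. So any $f'\in J'$, viewed as a tree over $J$, has a single node,
which means that $f'\in J$. By symmetry, $J=J'$.
\end{remark}

We now recall multitopic sets~\cite{HMP}, in the formulation
of~\cite[Definitions~7.5--7.7]{HMZ}.

\begin{definition}\label{D:ms}
A \emph{multitopic set} $S$ consists of sets $C_n\subseteq P_n$ with $C_0=P_0$,
of multicategories $\dcc_{n+1}$, and of functions $d,c:P_{n+1}\to P_n$. The
multicategory $\dcc_{n+1}$ has objects $C_n$, arrows $P_{n+1}$ and target
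function $c$, and is free on $C_{n+1}$. We require:
\begin{enumerate}
\item The inputs of $u\in P_{n+1}$ are the nodes of $du$, with the same labels.
\item $dd=dc$ and $cd=cc$.
\item $d1_x=x$ and $d(u\odot_rv)=du\boxdot_rdv$. The specified bijection for the
inputs of $u\odot_rv$ is the one describing the nodes of $du\boxdot_rdv$.
\end{enumerate}
Here an element of $P_0$ counts as a single node labelled by itself, and
$x\boxdot_ry=y$ in $P_0$. In higher dimensions the replacement in 3 makes sense
because, by 1 and 2, $dv$ and $cv$ have the same inputs and target.

A \emph{morphism} $\Phi:S\to S'$ is a sequence of functions $\phi_n:P_n\to P'_n$
that send $C_n$ into $C'_n$ and commute with $d$ and $c$. We require that
$\phi_n$ on objects and $\phi_{n+1}$ on arrows form a morphism
$\dcc_{n+1}\to\dcc'_{n+1}$, whose $\theta_u$ is the bijection that $\phi_n$
induces on the nodes of $du$. This defines the category $mltSet$.
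\end{definition}

The two clauses about bijections are expressed in~\cite{HMZ} by the standing
convention that index sets are renamed so that these bijections are identities.
Keeping only the data of index $\leqslant n$, we get \emph{$n$-truncated}
multitopic sets and their morphisms, and the truncation $S_n$ of $S$.

For a many-to-one computad $\bx$, let $S_\bx$ consist of the sets $C_n$ of
indets, the sets $P_n$ of many-to-one $n$-cells (all cells, if $n=0$), the
multicategories $\dcc_{n+1}=\dcc_{\bx_{n+1}}$ and the restrictions of $d$ and
$c$. The function $d$ does map $P_{n+1}$ to $P_n$, since $cdu=ccu$ is an indet
for $n>0$. As~\ref{T:forests}(2) permits, we take for $|u|$ the set of nodes of
$u$, whenever $u\in P_n$.

\begin{proposition}\label{P:functor}
$S_\bx$ is a multitopic set, and a computad functor $F:\bx\to\bx'$ restricts to
a morphism $S_F:S_\bx\to S_{\bx'}$. Thus $S_-$ is a functor.
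\end{proposition}

\begin{proof}
Freeness is~\ref{C:free}, and conditions 1 and 2 of~\ref{D:ms} hold by
construction. Since $d(u\circ(v_r))=(du)[dv_r]$, condition 3 will follow if
substitution of cells agrees with replacement of trees. We must show that
$w[s_p]=w\{s_p\}$ for $w,s_p\in P_n$, and that the two descriptions of its nodes
as $\coprod_p|s_p|$ coincide.

This is trivial for $n=0$, so let $n>0$. By~\ref{T:forests}(2), $\tilde w$ is
the tree $w$ with every node labelled by itself. By~\ref{P:CX}, the morphism of
extensions of $\bx_{n-1}$ that sends each $p$ to $s_p$ commutes with $\circ$.
So its value on $\tilde w$, which is $w[s_p]$, is computed by the
recursion~\eqref{E:repl}. Hence $w[s_p]=w\{s_p\}$. The same argument with
$\tilde s_p$ in place of $s_p$ shows that the linear cell $\tilde w(\tilde s_p)$
is the tree $w\{s_p\}$ with every node labelled by the element of
$\coprod_p|s_p|$ from which it comes. So the two descriptions coincide.

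By~\ref{P:CX}, $F$ induces morphisms $\dcc_{n+1}\to\dcc'_{n+1}$. It remains to
see that for $w\in P_n$ the bijection $|w|\to|Fw|$ of~\ref{L:nat} is the one
induced on nodes, and again we may assume $n>0$. Apply~\ref{P:CX} to the functor
$F_{|w|}$ from the proof of~\ref{L:nat}. It shows that $F_{|w|}\tilde w$ is the
tree $Fw$, with the label $p$ on the node corresponding to $p$. This is the
required statement.
\end{proof}

\section{The equivalence}\label{S:equiv}

A computad functor is built one dimension at a time, by choosing the images of
the indets. We check that the same holds for morphisms of multitopic sets.

\begin{lemma}\label{L:extend}
Let $S,S'$ be $(n+1)$-truncated multitopic sets and $\Phi:S_n\to S'_n$ a
morphism. Every function $\varphi:C_{n+1}\to C'_{n+1}$ with $d\varphi=\phi_nd$
and $c\varphi=\phi_nc$ extends, together with $\Phi$, to a unique morphism
$S\to S'$. If $\Phi$ and $\varphi$ are invertible, so is this morphism.
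\end{lemma}

\begin{proof}
For $f\in C_{n+1}$, the bijection $\theta_f$ has to be the one that $\phi_n$
induces on the nodes of $df$. By freeness, these bijections, $\phi_n$ and
$\varphi$ determine a unique morphism $\chi:\dcc_{n+1}\to\dcc'_{n+1}$, which
commutes with $c$. We must show, for all $u\in P_{n+1}$, that
$d\chi u=\phi_ndu$ and that $\theta_u$ is induced by $\phi_n$.

This holds for indets and identities. If it holds for $u$ and $v$, then, writing
$r'=\theta_ur$,
\[ d\chi(u\odot_rv)=d\chi u\boxdot_{r'}d\chi v
=\phi_ndu\boxdot_{r'}\phi_ndv=\phi_n(du\boxdot_rdv)=\phi_nd(u\odot_rv). \]
The third equality is trivial for $n=0$. For $n>0$ it is~\eqref{E:relabel},
whose proviso $\theta_{dv}=\theta_{cv}$ holds because both bijections are
induced by $\phi_{n-1}$ on the nodes of $ddv=dcv$. By condition 3
of~\ref{D:ms}, both $\theta_{u\odot_rv}$ and the bijection induced on the nodes
of $d(u\odot_rv)$ are the disjoint union of $\theta_v$ and of $\theta_u$ with
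$r$ removed. This completes the induction.

For the last statement, extend $\Phi^{-1}$ and $\varphi^{-1}$, and use
uniqueness.
\end{proof}

\begin{theorem}\label{T:equiv}
The functor $S_-:m/1Comp\to mltSet$ is an equivalence of categories.
\end{theorem}

\begin{proof}
\emph{$S_-$ is full and faithful.} Computad functors and morphisms of multitopic
sets are both compatible sequences of their truncations. So it suffices to show
that restriction is a bijection from the computad functors $\bx_n\to\bx'_n$ to
the morphisms $(S_\bx)_n\to(S_{\bx'})_n$, for every $n$. For $n=0$, both are the
functions $X_0\to X'_0$. Let $F$ correspond to $\Phi$ in dimension $n$. By the
universal property of $\bx_n[C_{n+1}]$, the extensions of $F$ to dimension $n+1$
correspond to the functions $\varphi:C_{n+1}\to C'_{n+1}$ with $d\varphi=Fd$ and
$c\varphi=Fc$. As $F$ and $\phi_n$ agree on $P_n$, Lemma~\ref{L:extend} says
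that the extensions of $\Phi$ correspond to the same functions.

\emph{$S_-$ is essentially surjective.} Given $S$, we construct $n$-dimensional
many-to-one computads $\bx_n$ and isomorphisms $\Phi_n:S_n\to S_{\bx_n}$ of
$n$-truncated multitopic sets, each extending the previous one. Start with
$\bx_0=C_0$ and the identity. Given $\bx_n$ and $\Phi_n$, assign to
$f\in C_{n+1}$ the domain $\phi_ndf$ and the codomain $\phi_ncf$. These cells
are parallel, by condition 2 of~\ref{D:ms}, and the second is an indet. So
$\bx_{n+1}=\bx_n[C_{n+1}]$ is a many-to-one computad. Lemma~\ref{L:extend}, with
$\varphi$ the identity, extends $\Phi_n$ to an isomorphism $\Phi_{n+1}$. The
union $\bx$ of the $\bx_n$ satisfies $S\cong S_\bx$.
\end{proof}

\section{Concluding remarks}

Rigidity cannot simply be omitted from Theorem~\ref{T:forests}. Let $\ba$ have
one $0$-cell $a$ and no $1$-cell but $1_a$, and let $I$ consist of one indet
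$x:1_a\to1_a$. Let $J$ consist of $f:x\bullet_1x\to x$ and $g:x\to x$. The
Eckmann--Hilton argument in $\bx^\flat$ gives $g\bullet_11_x=1_x\bullet_1g$, so
the distinct trees $f(g,\eps_x)$ and $f(\eps_x,g)$ have the same value. Thus
\cite[Theorem~6.1]{HMZ}, which asserts that $\dcc_\bx$ is free over an arbitrary
free extension $\bb$, needs some hypothesis on $\bb$. The equivalence theorem
uses it only when $\bb$ is a many-to-one computad, and Corollary~\ref{C:free}
covers that case.

Theorem~\ref{T:forests} describes all the cells of a many-to-one computad, and
not only those that appear in its multitopic set. On unwinding the induction, an
$n$-cell is, in exactly one way, a $0$-cell followed by $n$ layers of trees. The
first layer is a single tree planted at the $0$-cell, and each later layer has
one tree planted at every node of the layer before. Taking the codomain deletes
the last layer.

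\begin{thebibliography}{99}

\bibitem{ABG}
D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer, and S.~Mimram,
\emph{Polygraphs: from rewriting to higher categories}, Cambridge University
Press, 2025; arXiv:2312.00429.

\bibitem{BD}
I.~Beylin and P.~Dybjer, \emph{Extracting a proof of coherence for monoidal
categories from a proof of normalization for monoids}, Types for Proofs and
Programs, Lecture Notes in Comput. Sci., vol.~1158, Springer, 1996, pp.~47--61.

\bibitem{CJ}
A.~Carboni and P.~Johnstone, \emph{Connected limits, familial representability
and Artin glueing}, Math. Structures Comput. Sci. \textbf{5} (1995), 441--459;
corrigenda, ibid. \textbf{14} (2004).

\bibitem{C}
E.~Cheng, \emph{Weak $n$-categories: opetopic and multitopic foundations},
arXiv:math/0304277.

\bibitem{G}
L.~Guetta, \emph{Polygraphs and discrete Conduch\'e $\omega$-functors},
arXiv:1812.05332.

\bibitem{HMZ}
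V.~Harnik, M.~Makkai, and M.~Zawadowski, \emph{Computads and multitopic sets},
arXiv:0811.3215.

\bibitem{H}
S.~Henry, \emph{Non-unital polygraphs form a presheaf category},
arXiv:1711.00744.

\bibitem{HMP}
C.~Hermida, M.~Makkai, and J.~Power, \emph{On weak higher dimensional
categories I}, Parts 1--3, J. Pure Appl. Algebra \textbf{154} (2000), 221--246;
\textbf{157} (2001), 247--277; \textbf{166} (2002), 83--104.

\bibitem{HT}
C.~Ho Thanh, \emph{The equivalence between many-to-one polygraphs and opetopic
sets}, arXiv:1806.08645.

\bibitem{L}
T.~Leinster, \emph{Higher operads, higher categories}, Cambridge University
Press, 2004; arXiv:math/0305049.

\bibitem{M}
M.~Makkai, \emph{The word problem for computads}, Report, McGill University,
2005.

\bibitem{Me}
F.~M\'etayer, \emph{Cofibrant objects among higher-dimensional categories},
Homology Homotopy Appl. \textbf{10} (2008), 181--203.

\bibitem{P}
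T.~Palm, \emph{Dendrotopic sets}, Galois theory, Hopf algebras, and semiabelian
categories, Fields Inst. Commun., vol.~43, Amer. Math. Soc., 2004, pp.~411--461.

\bibitem{S}
R.~Street, \emph{Limits indexed by category-valued $2$-functors}, J. Pure Appl.
Algebra \textbf{8} (1976), 149--181.

\bibitem{vdW}
B.~L. van der Waerden, \emph{Free products of groups}, Amer. J. Math.
\textbf{70} (1948), 527--528.

\bibitem{W}
M.~Weber, \emph{Generic morphisms, parametric representations and weakly
cartesian monads}, Theory Appl. Categ. \textbf{13} (2004), 191--234.

\bibitem{Z}
M.~Zawadowski, \emph{On ordered face structures and many-to-one computads},
arXiv:0708.2659.

\end{thebibliography}
\end{document}
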